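# Talagrand's convex distance inequality under absolute regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Talagrand's convex distance inequality for arbitrary absolutely regular ($\beta$-mixing) sequences, with an explicit dependence on the mixing rate. For a geometric rate the inequality keeps its sub-Gaussian form and loses one factor $\log n$. The bound is optimal, at every probability level, for geometric, subgeometric and polynomial rates. No such inequality holds under strong mixing, however fast the rate.

## 1. Introduction

Our purpose is to carry the concentration of measure phenomenon from product spaces over to absolutely regular sequences, and then to determine how much is lost on the way.

Let $X=(X_1,\dots,X_n)$, $n\ge2$, be a sequence with values in a Polish space $E$. Write $\|\mu-\nu\|=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$. The coefficients of absolute regularity of $X$ are
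$$
\beta(k)=\max_{1\le j\le n-k}\big\|\mathcal L(X_{\le j},X_{\ge j+k})-\mathcal L(X_{\le j})\otimes\mathcal L(X_{\ge j+k})\big\| , \tag{1.1}
$$
with $\beta(k)=0$ for $k\ge n$. The distance in (1.1) is also the mean distance between the law of the future and its conditional law given the past. Testing the same difference on product sets only gives the strong mixing coefficients $\alpha(k)$.

For partial sums the effect of mixing is fairly well understood. Rio (2000) proved a Fuk–Nagaev inequality for any strong mixing rate. Merlevède, Peligrad and Rio (2009) showed that bounded, geometrically mixing variables satisfy Bernstein's inequality up to logarithmic factors, and in 2011 they treated subgeometric rates.

For independent variables much more is true. Define the convex distance from $y\in E^n$ to $A\subset E^n$ by
$$
d(y,A)=\sup_{c\in\mathbb R_+^n,\ |c|\le1}\ \inf_{x\in A}\ \sum_{i=1}^nc_i\mathbf 1_{x_i\ne y_i},
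$$
where $|\cdot|$ is the Euclidean norm. Talagrand (1995) proved that, in the independent case,
$$
\mathbb P(X\in A)\,\mathbb P(d(X,A)\ge r)\le e^{-r^2/4}. \tag{1.2}
$$
This one inequality gives the concentration of convex Lipschitz functions, of norms of random matrices, of quadratic forms and of many combinatorial functionals.

The known extensions of (1.2) to processes require a control of the dependence that holds for *every* past. Marton (1996) treated contracting Markov chains, Samson (2000) $\phi$-mixing sequences with $\sum\phi(k)^{1/2}<\infty$, and Wintenberger (2015) processes whose conditional laws admit uniformly good couplings. See also Kontorovich and Ramanan (2008) and Paulin (2015).

The coefficient $\beta$ controls the past only on average. For this reason it applies to many Markov chains and time series that are not $\phi$-mixing (Doukhan, 1994). Without uniformity, one has moment inequalities for functions with bounded differences (Chazottes, Collet, Külske and Redig, 2007). For geometrically ergodic Markov chains one also has exponential inequalities for empirical processes (Adamczak, 2008) and for bounded differences (Dedecker and Gouëzel, 2015). We know of no version of (1.2) that assumes absolute regularity alone.

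The coupling lemma of Berbee (1979) does not provide one. It treats odd and even blocks separately, which requires a sum. Moreover, to reach a probability $e^{-p}$ it needs blocks whose length grows at least linearly in $p$, even for a geometric rate, and this destroys the Gaussian tail.

Our main theorem covers every mixing rate. In the geometric case, where for some $L,\kappa\ge1$
$$
\beta(k)\le L\,e^{-k/\kappa}\qquad(k\ge1), \tag{1.3}
$$
it states that
$$
\mathbb P(X\in A)\,\mathbb P(d(X,A)\ge r)\le\exp\Big(1-\frac{r^2}{C\kappa\log(Ln)}\Big). \tag{1.4}
$$
No stationarity or Markov structure is needed.

The proof starts from an idea of Merlevède, Peligrad and Rio (2009), who remove from $[0,n]$ the gaps of a deterministic Cantor set. We apply their dyadic scheme to the law of $X$ conditioned on an arbitrary event of probability $e^{-p}$, and we let this law choose the gaps. A gap is opened at the first time the log-likelihood ratio reaches half of its current bound, in the spirit of Hoffmann-Jørgensen's stopping argument. After $\log_2p$ rounds, the remaining pieces have laws dominated by a numerical multiple of the original law. The coupling of Marton and Samson can be adapted to such pieces.

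Throughout, $C$ denotes a numerical constant that may change from line to line. For Borel $A$ the function $d(\cdot,A)$ is universally measurable, and probabilities are taken in the completion. Note that $d(y,A)^2\le n$ when $A$ is nonempty.

## 2. Results

The mixing rate enters through two functions. For $u\ge0$ and $p\ge1$ let
$$
\ell(u)=\min\{q\in\mathbb N,\ q\ge1:\ n\beta(q)\le qe^{-u}\},\qquad
\Psi(p)=\sum_{k=0}^{\lfloor\log_2p\rfloor}2^k\,\ell(k+2^{-k}p). \tag{2.1}
$$
Thus $\ell(u)$ is the block length for which Berbee's bound on the probability of a coupling error is $e^{-u}$.

**Theorem 1.** *For every $p\ge1$ and every Borel set $A\subset E^n$ with $\mathbb P(X\in A)>e^{-p}$,*
$$
\mathbb P\big(d(X,A)^2>C\,\Psi(p)\big)\le e^{-p}. \tag{2.2}
$$

For independent variables $\ell\equiv1$ and $\Psi(p)\le2p$, so we recover (1.2) up to constants.

**Corollary 2.** *Under (1.3), $\min(n,\Psi(p))\le C\kappa p\log(Ln)$ for all $p\ge1$, and (1.4) holds for all nonempty Borel sets $A$ and all $r\ge0$.*

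In terms of functions, Theorem 1 takes the following form.

**Corollary 3.** *Let $F:E^n\to\mathbb R$ be measurable. Assume that for each $y$ there is $c(y)\in\mathbb R_+^n$ with $|c(y)|\le1$ such that*
$$
F(y)\le F(x)+\sum_{i=1}^nc_i(y)\mathbf 1_{x_i\ne y_i}\quad\text{for all }x. \tag{2.3}
$$
*If $m$ is a median of $F(X)$, then for all $p\ge1$,*
$$
\mathbb P\big(|F(X)-m|>\sqrt{C\Psi(p)}\big)\le2e^{-p}.
$$

We turn to optimality. Given a nonincreasing rate $\bar\beta$ with values in $[0,1]$, let $R_n(p)$ be the smallest number that can replace $C\Psi(p)$ in (2.2), simultaneously for all sequences with $\beta\le\bar\beta$ and all sets $A$ with $\mathbb P(X\in A)>e^{-p}$.

**Theorem 4.** *The following hold for all $n\ge2$ and $p\ge2$, with constants depending only on $\kappa$, $\gamma$ and $a$ respectively.*

*(a) If $\bar\beta(k)=e^{-k/\kappa}$ with $\kappa>0$, then $R_n(p)\asymp\min(n,\ p\log n)$.*

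*(b) If $\bar\beta(k)=\exp(-k^\gamma)$ with $0<\gamma<1$, then $R_n(p)\asymp\min\big(n,\ p(\log n)^{1/\gamma}+p^{1/\gamma}\big)$.*

*(c) If $\bar\beta(k)=k^{-a}$ with $a>0$, then $R_n(p)\asymp\min\big(n,\ (ne^p)^{1/(1+a)}\big)$.*

*Moreover, for every rate $\bar\beta$ one has $\ell(2)/16\le R_n(2)\le C\ell(2)$, where $\ell$ is computed from $\bar\beta(k)\mathbf 1_{k<n}$.*

The last result shows that $\beta$ cannot be replaced by $\alpha$, in contrast with the case of sums.

**Theorem 5.** *For every even $n$ and every $\eta>0$ there are a finite-valued sequence $X$ with $\alpha(1)\le\eta$ and a set $A$ such that*
$$
\mathbb P(X\in A)\ge2/5\quad\text{and}\quad\mathbb P\big(d(X,A)^2\ge n/4\big)\ge2/5 .
$$

## 3. Discussion and Examples

**1.** Let the $X_i$ be real with $|X_i|\le1$, and let $F$ be convex and $1$-Lipschitz on $\mathbb R^n$. Taking a subgradient at $y$ shows that $F/2$ satisfies (2.3). Under (1.3), Corollaries 2 and 3 and the usual passage from the median to the mean give
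$$
\mathbb P\big(|F(X)-\mathbb EF(X)|\ge t\big)\le2\exp(-t^2/\Lambda),\qquad\Lambda=C\kappa\log(Ln). \tag{3.1}
$$
For instance, the largest singular value of a matrix filled with the $X_i$, in any order, fluctuates by $O(\sqrt{\log n})$.

Adamczak (2015) proved that any centered vector satisfying (3.1) for all convex $1$-Lipschitz $F$ also satisfies, for every matrix $M$,
$$
\mathbb P\big(|X^TMX-\mathbb EX^TMX|\ge t\big)\le2\exp\Big(-\frac1C\min\Big(\frac{t^2}{\Lambda^2\|M\|_{HS}^2},\frac t{\Lambda\|M\|_{op}}\Big)\Big).
$$
We thus obtain a Hanson–Wright inequality for bounded, centered, geometrically $\beta$-mixing sequences.

Next let $Z(y)=\max_{f\in\mathcal F}\sum_if(y_i)$, where $\mathcal F$ is a finite class of functions with values in $[0,1]$. Then $\sqrt Z$ satisfies (2.3), with $c_i(y)=f(y_i)/\sqrt{Z(y)}$ for a maximizer $f$. The square root of the length of the longest increasing subsequence satisfies (2.3) for the same reason.

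**2.** Inequality (3.1) extends to sequences that are not mixing at all. Assume that $|X_i|\le1$ and that the $\tau$-coefficients of Dedecker and Prieur (2004) are at most $Le^{-k/\kappa}$. Then the mean Wasserstein distance, for the $\ell^1$ norm, between $\mathcal L(X_{\ge j+k}\mid X_{\le j})$ and $\mathcal L(X_{\ge j+k})$ is at most $nLe^{-k/\kappa}$.

Let $U$ be independent of $X$ and uniform on $[0,1/n]^n$. Since $\|\mathcal L(x+U)-\mathcal L(x'+U)\|\le n\sum_i|x_i-x'_i|$, the sequence $X+U$ satisfies (1.3) with $n^2L$ in place of $L$. Also $|F(X+U)-F(X)|\le1$. Hence (3.1) holds for $X$, and in the centered case so does the Hanson–Wright inequality.

**3.** The logarithm in (1.4) has two separate causes, which correspond to the two terms of $\log n=\log(n/p)+\log p$.

The first is the presence of long excursions. It is analogous to the logarithm found by Huang and Tikhomirov (2023) for independent sub-Gaussian variables, and it already occurs for a fixed stationary sequence. Toss a fair coin at each integer, and let $X_i$ be the length of the interval between consecutive heads that contains $i$. Put $A=\{\max_ix_i\le\log_2n\}$. Both $\{X\in A\}$ and the event that $[1,n]$ contains a complete interval longer than $\log_2n$ have probabilities bounded away from zero. On the second event $d(X,A)^2>\log_2n$.

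The second cause is the depth of the Cantor construction. Section 4.3 shows that all of its levels can contribute at once.

For plain sums, (3.1) has the order of Corollary 12 of Merlevède, Peligrad and Rio (2009), while their Theorem 1 is better in the moderate deviation range. Theorem 4 shows that there is no such improvement for the convex distance. For irregular rates and large $p$, we do not claim that $\Psi$ is optimal.

## 4. Proofs

### 4.1. Preliminary lemmas

In this subsection $E$ is finite and its elements are called *letters*. A *word* is an element $w$ of $E^{[s,t]}$, the interval being part of the data. We put $P(w)=\mathbb P(X_{[s,t]}=w)$. For words $v,w$ on disjoint intervals, $P(v,w)$ is the probability that $X$ shows both.

We use two more symbols. The *blank* $*$ marks an erased coordinate. The *flag* $\triangleright$ announces that the comparison with the law of $X$ starts afresh.

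**Definition 6.** A *text* is a sequence $T=(T_0,\dots,T_n)$ of letters, blanks and flags, with $T_0=\triangleright$, in which no letter directly follows a blank. Its *runs* are its maximal strings of letters, so each run directly follows a flag. A text is *$g$-spaced* if the $g$ positions after each run are blank, as far as they do not exceed $n$.

A random text is *$(K,u)$-dominated* if it has at most $K$ flags and, for every word $w\in E^{[s,t]}$,
$$
\mathbb P(T_{[s,t]}=w\mid T_{<s})\le e^uP(w)\quad\text{on }\{T_{s-1}=\triangleright\}. \tag{4.1}
$$

The main step halves $u$ at the price of doubling $K$.

**Lemma 7.** *Let $T$ be $(K,u)$-dominated and $2q$-spaced. There is a text $T'$, a function of $T$, which is $(2K,u/2+\log2)$-dominated and $2q$-spaced, and which satisfies $T'_i=T_i$ whenever $T'_i$ is a letter. Outside an event of probability at most $2Ke^un\beta(q)/q$, at most $(2q+1)K$ letters of $T$ are lost.*

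**Proof of Lemma 7.**

**Step 1. Construction.** Let $y$ be a possible value of $T_{<s}$ ending with a flag. Call a word $v\in E^{[s,\sigma]}$ *heavy* for $y$ if
$$
\mathbb P(T_{[s,\sigma]}=v\mid T_{<s}=y)>e^{u/2}P(v) \tag{4.2}
$$
and no proper initial segment of $v$ has this property.

A run that does not begin with a heavy word is left unchanged. Suppose that a run begins with a heavy word $v$ ending at $\sigma$. We call $\sigma$ a *cut*. We write blanks at $\sigma,\dots,\sigma+2q-1$ and a flag at $\sigma+2q$, ignoring positions beyond $n$. If the run reaches $r=\sigma+2q+1$, we keep its letters from $r$ on, up to but not including the first $t$ at which $w=T_{[r,t]}$ satisfies
$$
P(v,w)>2P(v)P(w). \tag{4.3}
$$
If there is such a $t$ we speak of an *accident*, and we replace the run by blanks from $t$ on. This defines $T'$.

Since $T$ is $2q$-spaced, its positions $\sigma,\dots,\sigma+2q$ carry only letters of the run being cut and the blanks that follow this run. So different runs do not interfere, no old flag is overwritten, and if $T_r$ is a letter it belongs to the same run.

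It follows that $T'$ is a $2q$-spaced text with at most $2K$ flags, and that $T'_{\le j}$ is a function of $T_{\le j}$. In the absence of accidents each run loses at most $2q+1$ letters.

**Step 2. Domination.** Fix $r$, a word $w\in E^{[r,t]}$, and a value $y'$ of $T'_{<r}$ ending with a flag. The event $\{T'_{<r}=y'\}$ is a disjoint union of events of two types, according to whether this flag is old or new. It suffices to bound the conditional probability of $\{T'_{[r,t]}=w\}$ given each of them.

For an old flag, the event is $\{T_{<r}=y\}$ with $y$ ending with a flag. If $w$ satisfies the inequality in (4.2), then some initial segment of $w$ is heavy and $T'_{[r,t]}=w$ is impossible. Otherwise the conditional probability is at most $e^{u/2}P(w)$.

For a new flag, the event is $\{T_{<s}=y,\ T_{[s,\sigma]}=v\}$, where $\sigma=r-2q-1$ and $v$ is heavy for $y$. This event determines $T'_{<r}$, whatever $T$ does after $\sigma$. On it, $T'_{[r,t]}=w$ is possible only if $P(v,w)\le2P(v)P(w)$ and $T_{[s,t]}=vzw$ for some word $z$. Summing (4.1) over $z$, we get
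$$
\mathbb P(T_{[s,\sigma]}=v,\ T'_{[r,t]}=w\mid T_{<s}=y)\le2e^uP(v)P(w).
$$
Dividing by (4.2) bounds the conditional probability by $2e^{u/2}P(w)$.

**Step 3. Accidents.** Fix $s$ and $y$ as in Step 1. Let $\mathcal S$ be the set of pairs $(v,w)$ such that $v$ is heavy for $y$, $w$ starts $2q+1$ positions after the end of $v$, and (4.3) holds for $w$ but for none of its proper initial segments. By (4.1), the conditional probability of an accident in the run starting at $s$ is at most $e^u\sum_{\mathcal S}P(v,w)$.

Let $\mathcal S_i$ consist of the pairs for which $v$ ends in $((i-1)q,iq]$. It is empty unless $1\le i\le n/q$. Each pair in $\mathcal S_i$ defines a rectangle in the range of $(X_{\le iq},X_{\ge(i+1)q})$, and these rectangles are disjoint by the minimality of $v$ and $w$. Hence, by (4.3) and (1.1),
$$
\tfrac12\sum_{\mathcal S_i}P(v,w)\le\sum_{\mathcal S_i}\big(P(v,w)-P(v)P(w)\big)\le\beta(q).
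$$
The conditional probability of an accident is therefore at most $2e^un\beta(q)/q$. We conclude by using $\sum_s\mathbb P(T_{s-1}=\triangleright)\le K$. $\diamond$

**Corollary 8.** *Let $p\ge1$ and $\mathbb P(X\in A)\ge e^{-p}$, and let $Y$ have the law of $X$ given $\{X\in A\}$. There is a $(p,4)$-dominated text $T$, a function of $Y$, such that $T_i=Y_i$ whenever $T_i$ is a letter. With probability at least $31/32$, all but at most $3000\,\Psi(p)$ of $T_1,\dots,T_n$ are letters.*

**Proof of Corollary 8.** Put $J=\lfloor\log_2p\rfloor$, and for $0\le k\le J$ let
$$
x_k=k+2^{-k}p,\qquad q_k=1000\,\ell(x_k),\qquad u_k=2^{-k}p+2\log2 .
$$
For $k<J$ we have $x_k-x_{k+1}=2^{-k-1}p-1\ge0$, so the $q_k$ are nonincreasing. Also $u_{k+1}=u_k/2+\log2$ and $n\beta(q_k)/q_k\le e^{-x_k}/1000$.

The text $T^{(0)}=(\triangleright,Y_1,\dots,Y_n)$ is $(1,u_0)$-dominated and is $g$-spaced for every $g$. Applying Lemma 7 successively with $q=q_0,\dots,q_{J-1}$, we obtain $(2^k,u_k)$-dominated texts $T^{(k)}$. Take $T=T^{(J)}$, and note that $2^J\le p$ and $u_J<4$.

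The exceptional events have total probability at most
$$
\sum_{k<J}\frac{2\cdot2^ke^{u_k-x_k}}{1000}\le\frac8{1000}\sum_{k\ge0}(2/e)^k<\frac1{32}.
$$
Outside them, at most $\sum_{k<J}2^k(2q_k+1)\le3000\,\Psi(p)$ letters are lost. $\diamond$

The next lemma couples a dominated text with $X$. The step-by-step coupling and the use of relative entropy follow Marton (1996) and Samson (2000). Domination lets us replace their uniform assumption by an average.

**Lemma 9.** *Let $T$ be $(K,u)$-dominated, with $u\ge0$. One can realize $T$ and $X$ on one probability space, together with events $\Gamma,\Delta_1,\dots,\Delta_n$, so that:*

*(i) $\mathbb P(\Gamma)\le2Ke^un\beta(2)$;*

*(ii) outside $\Gamma$, if $T_{i-1}$ and $T_i$ are letters and $T_i\ne X_i$, then $\Delta_{i-1}\cup\Delta_i$ occurs;*

*(iii) $\sum_j\mathbb E\big[\mathbb P(\Delta_j\mid X)^2+\mathbb P(\Delta_j\mid T)^2\big]\le2K(u+1)$.*

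**Proof of Lemma 9.**

**Step 1. Construction.** If $T_j$ is a letter, let $w_j$ be the part up to $j$ of the run containing $j$. Otherwise let $w_j$ be empty. Consider $H_j=(T_{\le j},Z^j)$ where, given $T_{\le j}$, the vector $Z^j\in E^{(j,n]}$ has the law of $X_{>j}$ conditioned on $X$ showing $w_j$. For empty $w_j$ there is no conditioning. Thus $Z^0$ has the law of $X$, and $H_n=T$.

We couple $H_{j-1}$ and $H_j$ so that they share $T_{<j}$. Given $T_{<j}$, let $\lambda$ be the law of $Z^{j-1}$ and $\lambda'$ the law of $(T_j,Z^j)$. For a letter $a$ put
$$
\nu_j(a)=\mathbb P(Z^{j-1}_j=a\mid T_{<j}),\qquad\mu_j(a)=\mathbb P(T_j=a\mid T_{<j}).
$$
Then $\mu_j$ has mass at most one, and it vanishes if $T_{j-1}=*$. By (4.1) it is absolutely continuous with respect to $\nu_j$. If $\pi_a$ is the law of $X_{>j}$ given the word $w_{j-1}a$, then
$$
\lambda(a,z)=\nu_j(a)\pi_a(z),\qquad\lambda'(a,z)=\mu_j(a)\pi_a(z).
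$$

Put the common part $\lambda\wedge\lambda'$ on the diagonal. Couple the two remainders so that their coordinates of index at least $j+2$ agree with the largest possible probability. Let $(H_0,\dots,H_n)$ be the Markov chain whose consecutive pairs have these laws. Set $X=Z^0$ and
$$
\Delta_j=\{T_j\in E,\ T_j\ne Z^{j-1}_j\},\qquad\Gamma=\bigcup_j\{Z^j_{\ge j+2}\ne Z^{j-1}_{\ge j+2}\}.
$$

No letter $a$ is charged by both remainders in position $j$. So if $T_j$ is a letter and $\Delta_j$ fails, then $(T_j,Z^j)=Z^{j-1}$. Outside $\Gamma$ we have $X_i=Z_i^0=\dots=Z_i^{i-2}$. These two facts prove (ii).

**Step 2. Proof of (i).** For a word $w$ ending at $j$, let $\varepsilon(w)$ be the total variation distance between the law of $X_{\ge j+2}$ and its conditional law given $w$. Put $\varepsilon=0$ for the empty word.

Given $T_{<j}$, the probability that $Z^j_{\ge j+2}\ne Z^{j-1}_{\ge j+2}$ equals the distance between the corresponding marginals of $\lambda$ and $\lambda'$. Comparing both with the law of $X_{\ge j+2}$, we bound it by $\varepsilon(w_{j-1})+\mathbb E(\varepsilon(w_j)\mid T_{<j})$. By (4.1) and (1.1),
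$$
\mathbb E\sum_j\varepsilon(w_j)\le e^u\sum_s\mathbb P(T_{s-1}=\triangleright)\sum_{j\ge s}\mathbb E\,\varepsilon(X_{[s,j]})\le Ke^un\beta(2).
$$
This proves (i).

**Step 3. Proof of (iii).** By construction,
$$
\mathbb P(\Delta_j\mid H_j)=\mathbf 1_{T_j\in E}\Big(1-\frac{\nu_j}{\mu_j}(T_j)\Big)_+,\qquad
\mathbb P(\Delta_j\mid H_{j-1})\le\mathbf 1_{T_{j-1}\ne*}\Big(1-\frac{\mu_j}{\nu_j}(Z^{j-1}_j)\Big)_+ .
$$
By the Markov property, $\mathbb P(\Delta_j\mid T)$ is a conditional expectation of $\mathbb P(\Delta_j\mid H_j)$, and $\mathbb P(\Delta_j\mid X)$ is a conditional expectation of $\mathbb P(\Delta_j\mid H_{j-1})$. Jensen's inequality therefore bounds the sum in (iii) by
$$
\mathbb E\sum_j\mathbf 1_{T_{j-1}\ne*}\sum_{a\in E}\frac{(\mu_j(a)-\nu_j(a))^2}{\max(\mu_j(a),\nu_j(a))}.
$$
Taylor's formula gives $(x-y)^2/\max(x,y)\le2(x\log(x/y)-x+y)$. So the last display is at most
$$
2\,\mathbb E\sum_{j:\,T_j\in E}\log\frac{\mu_j(T_j)}{\nu_j(T_j)}+2\,\mathbb E\,\#\{j:\ T_{j-1}\ne*,\ T_j\notin E\}.
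$$

Over a run $w$ on $[s,t]$, the product of the $\mu_j(T_j)$ is $\mathbb P(T_{[s,t]}=w\mid T_{<s})$ and the product of the $\nu_j(T_j)$ is $P(w)$. By (4.1), each run contributes at most $u$ to the first sum. Each flag, together with the run that may follow it, contributes at most one index to the count. This proves (iii). $\diamond$

### 4.2. Proof of Theorem 1 and of its corollaries

By Lemma 10 in the Appendix we may assume that $E$ is finite. It then suffices to prove the following statement:
$$
\text{if }\ \mathbb P(X\in A)\ge e^{-p}\text{ and }\ \mathbb P(X\in B)\ge e^{-p},\ \text{ then }\ \min_{y\in B}d(y,A)^2\le C\Psi(p). \tag{4.4}
$$
Indeed, the set $B=\{d(\cdot,A)^2>C\Psi(p)\}$ must then have probability less than $e^{-p}$.

**Step 1. The case $n\beta(2)\le1/(4000p)$.** Apply Corollary 8 to $B$, and then Lemma 9. This gives $(Y,T,X,\Gamma,(\Delta_j))$, where we take $Y$ conditionally independent of the other objects given $T$. In the same way, construct $(Y',T',\Gamma',(\Delta'_j))$ from $A$. Attach it to the same $X$, conditionally independently of the first family given $X$.

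Put $\delta_j=\mathbb P(\Delta_j\mid Y)+\mathbb P(\Delta'_j\mid Y)$ and $\delta_0=0$. We have
$$
\mathbb P(\Delta_j\mid Y)=\mathbb P(\Delta_j\mid T),\qquad\mathbb P(\Delta'_j\mid Y)=\mathbb E\big(\mathbb P(\Delta'_j\mid X)\mid Y\big).
$$
Lemma 9 (iii), with $K=p$ and $u=4$, then gives $\mathbb E\sum_j\delta_j^2\le40p$.

Let $G$ be the event that neither $\Gamma$ nor $\Gamma'$ occurs, and that both texts satisfy the bound of Corollary 8 on the number of lost letters. Since $2e^4/4000<1/32$, we have $\mathbb P(G^c)\le1/8$. By Markov's inequality, $\mathbb P(G\mid Y)<1/2$ has probability at most $1/4$, and $\sum_j\delta_j^2>80p$ has probability at most $1/2$. So there is a value $y\in B$ of $Y$ such that
$$
\mathbb P(G\mid Y=y)\ge1/2\quad\text{and}\quad\sum_j\delta_j(y)^2\le80p .
$$

Let $D$ be the set of $i\in[1,n]$ such that one of $T_{i-1},T_i,T'_{i-1},T'_i$ is not a letter. On $G$ we have $\#D\le1+12000\,\Psi(p)$. Also on $G$, if $i\notin D$ and $Y_i\ne Y'_i$, then $T_i$ or $T'_i$ differs from $X_i$, so one of $\Delta_{i-1},\Delta_i,\Delta'_{i-1},\Delta'_i$ occurs.

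Since $Y'\in A$, we get for every $c\in\mathbb R^n_+$ with $|c|\le1$,
$$
\begin{aligned}
\min_{x\in A}\sum_ic_i\mathbf 1_{x_i\ne y_i}&\le\mathbb E\Big(\sum_ic_i\mathbf 1_{Y'_i\ne y_i}\ \Big|\ Y=y,\ G\Big)\\
&\le\sqrt{1+12000\,\Psi(p)}+2\sum_ic_i\big(\delta_{i-1}(y)+\delta_i(y)\big)\\
&\le\sqrt{1+12000\,\Psi(p)}+4\sqrt{80p}.
\end{aligned}
$$
As $p\le2\Psi(p)$, this proves (4.4).

**Step 2. The general case.** Let $J$ and $x_J$ be as in the proof of Corollary 8, and put $b=8000\,\ell(x_J)$. Then $x_J\ge J+1\ge\log p$ and $bp\le16000\,\Psi(p)$. If $b\ge n$, then (4.4) follows from $d^2\le n$.

Otherwise, group the variables into $N=\lceil n/b\rceil\le2n/b$ consecutive blocks $\xi_1,\dots,\xi_N$ of length $b$, padding the last one with a fixed letter. We use the subscript $\xi$ for quantities attached to this new sequence. We have $\beta_\xi(k)\le\beta((k-1)b+1)$, and so
$$
N\beta_\xi(2)\le\frac{2n}b\,\beta(\ell(x_J))\le\frac{2\ell(x_J)e^{-x_J}}b\le\frac1{4000p}.
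$$
By Step 1 there is $y\in B$ with $d_\xi(y,A)^2\le C\Psi_\xi(p)$. Summing a weight vector over the blocks multiplies its norm by at most $\sqrt b$. Hence $d(y,A)^2\le b\,d_\xi(y,A)^2$.

It remains to compare $b\Psi_\xi$ with $\Psi$. Let $q=\ell(u)$ and $k=\lceil2q/b\rceil+1$. Then
$$
N\beta_\xi(k)\le(2n/b)\beta(q)\le(2q/b)e^{-u}\le ke^{-u}.
$$
Thus $b\,\ell_\xi(u)\le2\ell(u)+2b$, which gives $b\Psi_\xi(p)\le2\Psi(p)+4bp\le C\Psi(p)$. This proves Theorem 1. $\diamond$

**Proof of Corollary 2.** Under (1.3), $\ell(u)\le1+\kappa(u+\log(Ln))$. For $p\le n$ it follows that
$$
\Psi(p)\le\sum_{k\le\log_2p}\Big(2^k\big(1+\kappa k+\kappa\log(Ln)\big)+\kappa p\Big)\le C\kappa p\log(Ln).
$$
For $p>n$ the first assertion is trivial.

Since $d^2\le n$, Theorem 1 therefore holds with $C_1\kappa p\log(Ln)$ in place of $C\Psi(p)$, for some numerical $C_1$. Take $p=r^2/(2C_1\kappa\log(Ln))$. If $p\ge1$, one of the two factors in (1.4) is at most $e^{-p}$. If $p<1$, their product is at most $1\le e^{1-p}$. $\diamond$

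**Proof of Corollary 3.** By (2.3), $F(y)\le\sup_AF+d(y,A)$ for every nonempty set $A$. Put $r=\sqrt{C\Psi(p)}$. Theorem 1 with $A=\{F\le m\}$ gives $\mathbb P(F(X)>m+r)\le e^{-p}$.

Suppose that $\mathbb P(F(X)\le m-t)>e^{-p}$ for some $t>r$. Theorem 1 with $A=\{F\le m-t\}$ then gives $\mathbb P(F(X)<m)\ge1-e^{-p}>1/2$, which is impossible. $\diamond$

### 4.3. Proof of Theorem 4

**Step 1. Upper bounds.** We may assume $p\le n$. Case (a) follows from Corollary 2.

In case (b), $\ell(u)\le1+(u+\log n)^{1/\gamma}$. The $k$-th term of $\Psi(p)$ is then at most a constant times
$$
2^k(\log n)^{1/\gamma}+2^{k(1-1/\gamma)}p^{1/\gamma},
$$
and we sum over $k$.

In case (c), $\ell(u)\le2(ne^u)^{1/(1+a)}$. The term $k=0$ has the announced order. The other terms add up to at most $Cp^3(ne^{p/2})^{1/(1+a)}$, which is of no larger order.

For the last assertion of the theorem, note that $\Psi(2)=3\ell(2)$.

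**Step 2. Lower bounds from long excursions.** The function $R_n$ is nondecreasing. A single fair coin shows that $R_n(p)\ge1$. So in (a)–(c) we may assume that $n$ is large.

Let $1\le q\le n$, $N=\lfloor n/q\rfloor\ge n/(2q)$ and $0<\theta\le\bar\beta(q)/2$. Take $N$ independent Bernoulli variables with parameter $\theta$, repeat each of them $q$ times, and complete with zeros. At most one block meets both the past and the future, and none does when $k\ge q$. Therefore $\beta(k)\le2\theta\,\mathbf 1_{k<q}\le\bar\beta(k)$. For $A=\{0\}$ we have $d(X,A)^2=qS$, where $S$ is binomial with parameters $N$ and $\theta$.

If $N\theta=2e^{-p}$ and $p\ge2$, both $\{S=0\}$ and $\{S\ge1\}$ have probability greater than $e^{-p}$. Hence
$$
n\bar\beta(q)\ge8qe^{-p}\quad\Longrightarrow\quad R_n(p)\ge q. \tag{4.5}
$$
If $N\theta=p/2$, then $\mathbb P(S=0)>e^{-2N\theta}=e^{-p}$. A binomial variable is at least the integer part of its mean with probability at least $1/2$ (Kaas and Buhrman, 1980). Hence
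$$
n\bar\beta(q)\ge2pq\quad\Longrightarrow\quad R_n(p)\ge q\lfloor p/2\rfloor. \tag{4.6}
$$

We now choose $q$, using $R_n\ge1$ whenever the value given is zero.

- For the last assertion, use (4.5) with $p=2$ and $q=\lfloor(\ell(2)-1)/8\rfloor$.
- For (c), use (4.5) with $q=\min(n,\lfloor(ne^p/8)^{1/(1+a)}\rfloor)$.
- For (b) we may assume $p\le n^\gamma$. Use (4.5) with $q=\lfloor p^{1/\gamma}/8\rfloor$, and (4.6) with $q=\lfloor((1-\gamma)(\log n)/2)^{1/\gamma}\rfloor$.
- For (a) with $p\le\sqrt n$, use (4.6) with $q=\lfloor(\kappa/4)\log n\rfloor$.

**Step 3. Case (a) with $p>\sqrt n$.** We use the principle behind erasure codes: a few generic linear constraints become invisible once enough coordinates are hidden.

Choose $\theta>0$ with $6\theta^{1/9}\le e^{-1/\kappa}$. For $m\ge2$ let $K=2^m$ and $n_m=2(m+1)K$. Divide $[1,n_m]$ into $K$ *leaves* of length $2(m+1)$. Consider the dyadic intervals made of $2^h$ leaves, $0\le h\le m$.

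Let $\mathbb F$ be a large finite field. To each dyadic interval with $2^h$ leaves, attach $2^h$ linear forms in the coordinates of this interval, with independent uniform coefficients in $\mathbb F$. Call a property of the forms *generic* if its probability tends to one as $\#\mathbb F\to\infty$. The number of generic properties used below does not depend on $\mathbb F$, so we may fix forms having all of them.

Declare each leaf *active* with probability $\theta$, independently. Call a dyadic interval, and its forms, active if all its leaves are active. Given the active leaves, let $X$ be uniform on the common kernel in $\mathbb F^{n_m}$ of the active forms.

*The mixing rate.* Fix $j$ and $k$. The gap $(j,j+k)$ has $g=k-1$ points. Let $\mathcal E$ be the event that every active interval containing $j$ or $j+k$ has at most $g/8$ leaves. Then
$$
\mathbb P(\mathcal E^c)\le2\theta^{\max(1,g/8)}\le2\theta^{k/9}.
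$$
On $\mathcal E$, the active intervals containing $j$ or $j+k$ carry at most $g/2$ forms. The intervals contained in the gap carry at most $g/(2m+2)$ forms for each $h$, hence at most $g/2$ in all. So at most $g$ active forms involve the gap.

Call an interval, and its forms, *crossing* if it contains both $j$ and $j+k$. Let $s$ be the number of active crossing forms, and let $V$ be the common kernel of the other active forms. On $\mathcal E$, the vectors of $V$ supported in the gap form a space of dimension at least $s$. The active crossing forms restrict to independent uniform forms on this space, so generically they map it onto $\mathbb F^s$. Every vector of $V$ can then be corrected inside the gap so as to annihilate all the active forms.

Consequently, on $\mathcal E$ the conditional law of $(X_{\le j},X_{\ge j+k})$ is unchanged if the crossing forms are ignored. When they are ignored, the past and the future are independent. Indeed, the maximal noncrossing intervals are disjoint, they are driven by distinct leaves, and none of them meets both sides; any remaining coordinates are independent and uniform. Comparing the joint laws and the two marginals, we get
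$$
\beta(k)\le3\,\mathbb P(\mathcal E^c)\le6\theta^{k/9}\le e^{-k/\kappa}.
$$

*The distance.* There are $n_m/2$ forms in all. The forms attached to a dyadic interval and to its dyadic subintervals number at most half its length. Adding the forms level by level, we see that they are generically independent. Their common kernel $A$ thus has dimension $n_m/2$, and $\mathbb P(X\in A)\ge\theta^K$.

The mean number of active forms is $K\sum_h\theta^{2^h}\le K/4$. So with probability at least $3/4$, $X$ is drawn uniformly from a space of dimension at least $n_m-K>3n_m/4$. On the other hand, at most $2^{n_m}(\#\mathbb F)^{3n_m/4}$ points lie within Hamming distance $n_m/4$ of $A$. For large $\mathbb F$, taking equal weights $c_i$ therefore gives
$$
\mathbb P\big(d(X,A)^2\ge n_m/16\big)\ge1/2 .
$$

Completing the sequence with constants, we obtain $R_n(p)\ge n_m/16$ whenever $n_m\le n$ and $2^m\log(1/\theta)<p$. For the largest such $m$, the number $n_m$ is at least a constant times $\min(n,p\log p)$. Since $\log p\ge(\log n)/2$, this proves (a). $\diamond$

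### 4.4. Proof of Theorem 5

We use the fact that the inner product modulo 2 is nearly uncorrelated with every product event (Lindsey's lemma; see Chor and Goldreich, 1988).

Let $n=2m$ and $E=\{0,1\}^s$, and let $P_0$ be the uniform law on $E^n$. Put $\chi_i=(-1)^{\langle x_i,x_{m+i}\rangle}$ for $i\le m$, and $\chi_I=\prod_{i\in I}\chi_i$. Let $X$ have the law
$$
P_1=P_0(\,\cdot\mid\chi_1=\dots=\chi_m).
$$
All limits below are taken as $s\to\infty$, with $m$ fixed.

Under $P_0$ the $\chi_i$ are independent with mean $2^{-s}$. So the sets $A=\{\chi_i=1\text{ for all }i\}$ and $B=\{\chi_i=-1\text{ for all }i\}$ both have $P_1$-probability tending to $1/2$. A point of $A$ and a point of $B$ differ in at least $m$ coordinates. Hence $d(y,A)^2\ge m^2/n=n/4$ for $y\in B$.

It remains to bound $\alpha(1)$. The density of $P_1$ with respect to $P_0$ is $(1+o(1))\sum_{\#I\text{ even}}\chi_I$. Let $U$ and $V$ be events depending on $x_{\le j}$ and $x_{>j}$ respectively. By symmetry we may assume $j\ge m$. Each pair $\{i,m+i\}$ then either lies in $[1,j]$ or is split by the cut.

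Suppose that $I$ contains the index of a split pair, and condition on all coordinates outside this pair. Since the matrix $2^{-s/2}\big((-1)^{\langle a,b\rangle}\big)_{a,b}$ is orthogonal, we get $|\int_{U\cap V}\chi_I\,dP_0|\le2^{-s/2}$. The remaining $\chi_I$ depend only on $x_{\le j}$. Therefore, for some set function $\lambda$,
$$
P_1(U\cap V)=\lambda(U)P_0(V)+o(1),
$$
uniformly in $U$ and $V$.

Taking $V=E^n$ gives $\lambda(U)=P_1(U)+o(1)$. Taking $U=E^n$ then gives $P_0(V)=P_1(V)+o(1)$. Thus $\alpha(1)\to0$. $\diamond$

## 5. Appendix

The following reduction was used at the beginning of Section 4.2.

**Lemma 10.** *If Theorem 1 holds for all finite sets $E$, it holds with the same constant for all Polish spaces.*

**Proof of Lemma 10.** By inner regularity, and since $d(y,A)$ decreases when $A$ grows, we may assume that $A$ is compact. Let $(O_m)$ be a countable base of the topology of $E$. Put $\varphi_m=(\mathbf 1_{O_1},\dots,\mathbf 1_{O_m})$, and apply this map coordinatewise. The sequence $\varphi_m(X)$ is finite-valued, its coefficients are at most $\beta(k)$, and $\mathbb P(\varphi_m(X)\in\varphi_m(A))>e^{-p}$.

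The number $d(y,A)$ depends only on the family of sets $I\subset[1,n]$ such that $y_I=x_I$ for some $x\in A$. Fix $y$ and $I$. Suppose that for every $m$ there is $x^m\in A$ with $\varphi_m(x^m_i)=\varphi_m(y_i)$ for all $i\in I$. Then $x_i^m\to y_i$ for $i\in I$, and by compactness some $x\in A$ satisfies $x_I=y_I$.

The families attached to $(\varphi_m(y),\varphi_m(A))$ therefore decrease to the family attached to $(y,A)$. Being finite, they coincide with it for large $m$. Thus $d(\varphi_m(y),\varphi_m(A))=d(y,A)$ for large $m$, and (2.2) follows by dominated convergence. $\diamond$
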